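\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A Liouville theorem for complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogues of the Gidas--Spruck and Caffarelli--Gidas--Spruck theorems for uniformly continuous solutions of the complex Hessian equation $\sigma_k(\ddb u)=(-u)^p$ in $\CC^n$, for every $n$ and every $2\le k\le n-1$. There are no such solutions below the critical exponent, and at the critical exponent they are the standard bubbles. No integrability, decay or symmetry is assumed. The proofs combine a differential identity of Jerison--Lee type with weighted integral estimates, in which a bounded strict subsolution compensates for the degeneracy of the operator.
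\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{complex Hessian equation of Lane--Emden type}
\begin{equation}\label{eq}
\sigma_k(\ddb u)=(-u)^p\quad\text{in }\CC^n,\qquad 2\le k\le n-1,
\end{equation}
where $\ddb u=(u_{i\bar j})$ and $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues. By a \emph{solution} we mean a negative function $u\in C^2(\CC^n)$ which satisfies \eqref{eq} and whose complex Hessian lies in the cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. The critical exponent is
$$
p_*:=\frac{k(n+1)}{n-k}.
$$

Equation \eqref{eq} is the Euler--Lagrange equation of the Sobolev inequalities that compare the Hessian energy $\int(-u)\sigma_k(\ddb u)$ with $\|u\|_{L^{p+1}}^{k+1}$ (see \cite{AC,WZ}). The two quantities scale in the same way exactly when $p=p_*$. For this exponent \eqref{eq} is solved by the \emph{bubbles}
\begin{equation}\label{bub}
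\mathcal U_{\lambda,z_0}(z):=-C_{n,k}\left(\frac{\lambda^{\frac{2k}{k+1}}}{1+\lambda^2|z-z_0|^2}\right)^{\frac{n-k}{k}},\qquad\lambda>0,\ z_0\in\CC^n,
\end{equation}
where $C_{n,k}=\big[\binom nk(\frac{n-k}k)^k\big]^{\frac{n-k}{k(k+1)}}$.

For $k=1$ the operator is the Laplacian. In that case there are no solutions for subcritical $p$ by Gidas and Spruck \cite{GS}, and all solutions of the critical equation are bubbles by Caffarelli, Gidas and Spruck \cite{CGS} (see also \cite{Ob}). For the \emph{real} $k$-Hessian operator, nonexistence up to the Serrin exponent is due to Phuc and Verbitsky \cite{PV}. The whole subcritical range and the critical case were settled recently by Dai, Fu, Gui and Qin \cite{DFGQ}, for all $C^2$ solutions.

Two tools of the real theory are missing in the complex setting when $k\ge2$. First, reflections in real hyperplanes do not preserve the equation, so one cannot move planes. For this reason even the radial symmetry for $\det\ddb u=\mu e^{-u}$ in a ball was obtained only recently, by Chen and Ma \cite{CM} and by Deng, Wang and Zhou \cite{DWZ}. Second, there is no Harnack inequality and no interior modulus of continuity, as the weak solutions $\max\{\eps\log|z_1|,-1\}$ of $\sigma_k(\ddb u)=0$ show. The Liouville theorem of Dinew and Ko\l odziej \cite{DK} for this homogeneous equation is accordingly stated for bounded functions with bounded gradient. For \eqref{eq}, a comparison argument excludes $p<\frac{nk}{n-k}$ (Lemma \ref{inf} below). We are not aware of any earlier nonexistence or classification theorem for nonradial solutions with larger $p$.

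Our results cover all the remaining exponents up to $p_*$, in every dimension.

\begin{theorem}\label{teo1}
Let $2\le k\le n-1$ and $0<p<p_*$. Then \eqref{eq} has no uniformly continuous solution.
\end{theorem}

\begin{theorem}\label{teo2}
Let $2\le k\le n-1$ and let $u$ be a uniformly continuous solution of \eqref{eq} with $p=p_*$. Then
$$u\equiv\mathcal U_{\lambda,z_0}$$
for some $\lambda>0$ and $z_0\in\CC^n$.
\end{theorem}

The theorems apply to every solution with bounded gradient, and to every solution that tends to zero at infinity, however slowly. They also apply to bounded solutions whose gradient grows polynomially (Remark \ref{poly}). We do not know whether uniform continuity can be dropped, as it can in the real case.

The method comes from the Heisenberg group, where moving planes meet a similar obstruction. Catino, Li, Monticelli and Roncoroni \cite{CLMR} classified the solutions of the CR Yamabe equation in $\mathbb H^1$ without any energy assumption. They tested the divergence identity of Jerison and Lee \cite{JL} against a cut-off multiplied by a small power of a function built from the solution (see \cite{MO,FV} for related results). We find an identity of this type for \eqref{eq}, whose divergence controls the holomorphic Hessian of a power of $-u$, and we test it in the same spirit.

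The main difficulty is that the cut-off terms contain the trace of the linearized operator, which the identity does not control. We absorb them by a Hardy inequality. It comes from a bounded strict subsolution, obtained from $u$ by sup-convolution with a logarithmic profile. The outcome is a sequence of rescalings of $u$ along which the divergence tends to zero. This is impossible when $p<p_*$. When $p=p_*$ the rescalings converge to a bubble, and we conclude by proving that the bubbles are isolated among entire solutions. The idea of pairing a Jerison--Lee identity with an isolation property is due to J.~Li \cite{Li}, who used it to extend \cite{CLMR} to all $\mathbb H^n$. His argument rests on the Green representation, whose role is taken here by the concavity of the equation.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{prel} contains the notation, the differential identity and the basic integral inequalities. Theorem \ref{teo1} is proved in Section \ref{s3} and Theorem \ref{teo2} in Section \ref{s4}. The subsolution and the gradient estimates are obtained in Appendix \ref{app}, which does not use the integral inequalities.

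\section{Preliminaries and Notations}\label{prel}

For a real function $f$, let $\p f$ be the column vector $(f_i)$, so that $|\p f|=\frac12|\nabla f|$. For a vector field $X$ we put $\dv X=\mathrm{Re}\sum_j\p_{\bar j}X_j$. For Hermitian matrices, $S\ge S'$ is the usual order, while $S\succeq S'$ means $S-S'\in\overline\Gamma_k$. The Newton tensor $T(S)$ is defined by $d\sigma_k=\tr(T(S)\,dS)$, and $\tr T(S)=(n-k+1)\sigma_{k-1}(S)$. The tensor $T(\ddb f)$ is divergence free.

We use the following standard facts (see \cite{Ga,Wa,Bl}). The cone $\overline\Gamma_k$ is convex and contains the nonnegative matrices, and $\sigma_k^{1/k}$ is concave, hence superadditive, on it. Deleting one entry from a vector of $\Gamma_k$ leaves a vector of $\Gamma_{k-1}$. For $S\in\Gamma_k$, $S'\in\overline\Gamma_k$, $\beta\ge0$ and $\xi\in\CC^n$,
\begin{gather}
\tr(T(S)S')\ge k\,\sigma_k(S)^{1-\frac1k}\sigma_k(S')^{\frac1k},\qquad
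\sigma_k(\beta I+\xi\xi^*)\ge\beta^{k-1}|\xi|^2,\label{gar}\\
T(S)\ge c(n,k)\,\frac{\sigma_k(S)}{\tr S}\,I.\label{ell}
\end{gather}

Let $u$ be a solution of \eqref{eq} with $0<p\le p_*$. It is smooth by elliptic regularity. We set
$$
w:=-u,\qquad N:=\frac nk,\qquad a:=N-1,
$$
and we call $w$ a solution as well. The Chern--Levine--Nirenberg inequality gives
\begin{equation}\label{cln}
\int_{B_r\cap\{w\le t\}}\sigma_{k-1}(\ddb u)\le C\,t^{k-1}r^{2n-2k+2}\qquad\text{for all }r,t>0.
\end{equation}
Indeed, let $\tilde u$ be a smooth convex nondecreasing function of $u$ with $\tilde u\ge-2t$ and $\tilde u=u$ on $\{w\le t\}$. Two integrations by parts against a cut-off yield $\int_{B_r}\sigma_j(\ddb\tilde u)\le Ctr^{-2}\int_{B_{2r}}\sigma_{j-1}(\ddb\tilde u)$ for $1\le j\le k$, and we iterate.

\begin{lemma}\label{inf}
If a solution exists, then $p>k$, the number $\alpha:=\frac{2k}{p-k}$ satisfies $\alpha\le2a$, and
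\begin{equation}\label{infb}
w(z)\ge c\,(1+|z|)^{-2a},\qquad\inf_{B_r(x)}w\le C(n,k,p)\,r^{-\alpha}\quad\text{for all }x\in\CC^n,\ r>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $m(r)=\inf_{B_r(x)}w$. The complex Hessian of $-|z-x|^{-2a}$ lies on $\p\Gamma_k$, so $u+m(r)(r/|z-x|)^{2a}$ has no local maximum. Hence $w\ge m(r)(r/|z-x|)^{2a}$ outside $B_r(x)$. This proves the first bound, and also $m(r)\ge4^{-a}m(r/2)$.

If $c=c(n,k)$ is small, \eqref{eq} shows that $u-c\,m(r)^{p/k}|z-x|^2$ has no local maximum in $B_r(x)$. Thus $m(r/2)\ge\frac34c\,r^2m(r)^{p/k}$, and therefore $m(r)^{1-p/k}\ge c'r^2$. Since $m(r)\le w(x)$, this forces $p>k$ and gives the second bound. The two bounds together imply $\alpha\le2a$.
\end{proof}

The rescalings $\lambda^\alpha w(x+\lambda\,\cdot)$ are again solutions. We introduce the length scale $\ell$ and the auxiliary function $v$,
$$
\ell:=w^{-1/\alpha},\qquad v:=w^{-1/a},
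$$
and the tensors
$$
H=(v_{i\bar j}),\qquad D=(v_{ij}),\qquad\xi=\frac{\p v}{\sqrt v},\qquad A=H-N\xi\xi^*,\qquad F=T(A).
$$
Then $\ddb u=av^{-N}A$. Hence $A\in\Gamma_k$, $\tr H\ge\tr A>0$, and $v^{N-n}F$ is divergence free. We write
\begin{gather*}
s=|\xi|^2,\qquad q=\xi^*F\xi,\qquad\tau=\tr F,\qquad\sigma=\sigma_k(A),\\
\Delta_Ff=\tr(F\ddb f),\qquad\langle Y,Y'\rangle=\mathrm{Re}\,Y^*FY',\qquad|Y|_F^2=\langle Y,Y\rangle,\qquad|D|_F^2=\tr(D^*FD).
\end{gather*}
Equation \eqref{eq} becomes
\begin{equation}\label{eqv}
\sigma=a^{-k}v^{\nu-1}=\big(a^{-1}v\ell^{-2}\big)^k,\qquad\nu:=n+1-ap\ge0,
\end{equation}
and $\nu=0$ exactly when $p=p_*$. For every exponent $m$ we have
\begin{equation}\label{divf}
\dv(v^mF\p f)=v^m\Big(\Delta_Ff+(m+n-N)\frac{\langle\p v,\p f\rangle}v\Big),\qquad\Delta_Fv=k\sigma+Nq.
\end{equation}
Finally, let $b:=1-n-N$. By \eqref{eqv},
\begin{equation}\label{kappa}
v^b\sigma^{1+\frac1k}=a^{-k-1}\ell^{-2n-\kappa},\qquad\kappa:=\big[\alpha(k+1)-2(n-k)\big]+\Big[2-\frac\alpha a\Big].
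\end{equation}
The first bracket is nonnegative because $p\le p_*$, and the second by Lemma \ref{inf}. They cannot vanish together, so $\kappa>0$.

The following is our identity of Jerison--Lee type.

\begin{proposition}\label{id}
Define
\begin{gather*}
X:=v^{b+1}F\p s-\tfrac1Nv^b\sigma\,\p v,\qquad
\Q:=\tr(FH^2)-Nsq-\tfrac1N\sigma\tr H-s\sigma,\\
\M:=|D|_F^2+\Q+\big(2-\tfrac1N\big)\nu s\sigma .
\end{gather*}
Then $\Q\ge0$ and
\begin{equation}\label{JL}
\dv X=v^b\M .
\end{equation}
Moreover,
\begin{equation}\label{Xb}
X^*F^{-1}X\le2v^{2b+1}s\M,\qquad v|\p s|_F^2\le Cs\,(\M+\sigma\tr H).
\end{equation}
\end{proposition}

\begin{proof}
Let $g=|\p v|^2=vs$. Differentiating \eqref{eqv} gives $\tr(F\p_lA)=(\nu-1)\sigma v_l/v$, where
$$
\p_lA_{i\bar j}=v_{i\bar jl}-\frac Nv\big(v_{il}v_{\bar j}+v_iv_{l\bar j}\big)+\frac N{v^2}v_iv_{\bar j}v_l .
$$
We multiply by $v_{\bar l}$, sum over $l$ and take twice the real part. This eliminates the third derivatives from $\Delta_Fg$ and yields
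$$
\Delta_Fg=|D|_F^2+\tr(FH^2)+2(\nu-1)s\sigma+\frac{2N}v\langle\p g,\p v\rangle-2Nsq .
$$
Now $\langle\p g,\p v\rangle=v\langle\p s,\p v\rangle+vsq$ and $\Delta_Fg=v\Delta_Fs+2\langle\p s,\p v\rangle+s(k\sigma+Nq)$. Hence
\begin{equation}\label{boch}
v\Delta_Fs=2a\langle\p s,\p v\rangle+|D|_F^2+\Q+\tfrac1N\sigma\tr H-(k+1-2\nu)s\sigma .
\end{equation}
By \eqref{divf}, $\dv(v^{b+1}F\p s)=v^b(v\Delta_Fs-2a\langle\p s,\p v\rangle)$. Also
\begin{equation}\label{d2}
\dv(v^b\sigma\,\p v)=v^b\sigma\big(\tr H+(b+\nu-1)s\big).
\end{equation}
Since $b-1=-N(k+1)$, we obtain \eqref{JL}.

The sign of $\Q$ rests on an inequality for the trace-free Newton tensor, of the kind used for the real equation in \cite{DFGQ}. We give a direct proof. Diagonalize $A$, let $\lambda_i$ and $F_i$ be the eigenvalues of $A$ and $F$, and write $\xi=\sqrt s\,e$ with $|e|=1$. Put $L_i=F_i\lambda_i-\sigma/N$. Expanding $H=A+N\xi\xi^*$ and completing the square, we find
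$$
\Q=\sum_i|e_i|^2\Big(R_i+\frac N{aF_i}(L_i+asF_i)^2\Big),\qquad
R_i:=\tr(FA^2)-\frac{\sigma\tr A}N-\frac{NL_i^2}{aF_i}.
$$
Fix $i$ and let $S_j$ be the elementary symmetric functions of the other $n-1$ eigenvalues. Then $F_i=S_{k-1}$, $\sigma_j(A)=\lambda_iS_{j-1}+S_j$ and $\tr(FA^2)=\sigma\tr A-(k+1)\sigma_{k+1}(A)$. The terms of $R_i$ that are quadratic in $\lambda_i$ cancel. Substituting $\lambda_i=(\sigma-S_k)/S_{k-1}$ in the others gives
$$
S_{k-1}R_i=\frac\sigma n\Big[(n-k)S_1S_{k-1}-k(n-1)S_k\Big]+\Big[\frac{k(n-k-1)}{n-k}S_k^2-(k+1)S_{k-1}S_{k+1}\Big].
$$
Both brackets are nonnegative by the Newton--Maclaurin inequalities in $\Gamma_{k-1}\subset\mathbb R^{n-1}$. Thus $R_i\ge0$ and $\Q\ge0$.

Since $\sqrt v\,\p s=D\bar\xi+(A+asI)\xi$, we have $X=v^{b+1/2}(FD\bar\xi+Y)$ with $Y_i=(L_i+asF_i)\xi_i$. The formula for $\Q$ shows that $Y^*F^{-1}Y\le s\Q$, which proves the first inequality in \eqref{Xb}. The second follows from the first, because $\sigma^2F^{-1}\le C\sigma(\tr H)I$ by \eqref{ell}.
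\end{proof}

From now on $w$ is uniformly continuous. By \eqref{infb} it is bounded, and after rescaling we may assume
\begin{equation}\label{norm}
\sup w=1,\qquad\text{so that}\qquad\ell\ge1,\quad1\le v\le\ell^2 .
\end{equation}
For $\eps>0$ we put
$$
\mathcal H:=s\,\big(q+v\ell^{-2-\eps}\tau\big).
$$

\begin{lemma}\label{int}
For every Lipschitz function $\zeta\ge0$ with compact support,
\begin{equation}\label{IA}
\int v^b\M\,\zeta^2\le8\int v^{b+1}s\,|\p\zeta|_F^2 .
\end{equation}
Moreover, there is $\theta=\theta(n,k,p)\in(0,1)$ with the following property. Let $\phi=\phi(\ell)$ be positive and locally Lipschitz with $|\ell\phi'|\le\theta\phi$, and let $\eta\ge0$ be Lipschitz with compact support. Then, for every $\eps>0$,
\begin{equation}\label{IF}
\int v^b\mathcal H\phi^2\eta^2\le C\int\ell^{-2n-\kappa+k\eps}\phi^2\eta^2+C\int v^{b+1}(s\tau+\sigma)\phi^2|\nabla\eta|^2,
\end{equation}
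where $C$ does not depend on $\phi$ and $\eta$.
\end{lemma}

\begin{proof}
We obtain \eqref{IA} by testing \eqref{JL} with $\zeta^2$ and using \eqref{Xb} and the Cauchy--Schwarz inequality.

Now let $\zeta=\phi\eta$ and
$$
\mathcal R:=\int v^bs\sigma\zeta^2+\int v^{b+1}(s\tau+\sigma)\phi^2|\nabla\eta|^2 .
$$
Since $\p\log\ell=\frac a\alpha\p\log v$,
\begin{equation}\label{cut}
\int v^{b+1}s|\p\zeta|_F^2\le\frac{2\theta^2a^2}{\alpha^2}\int v^bsq\,\zeta^2+\mathcal R,\qquad\int v^{b+1}\sigma|\p\zeta|^2\le C\mathcal R .
\end{equation}
By \eqref{divf}, and by the definition of $X$ together with \eqref{Xb},
$$
\dv(v^bsF\p v)=v^b\big(\langle\p s,\p v\rangle+ks\sigma-a\,sq\big),\qquad\langle\p s,\p v\rangle\le\sqrt{2sq\M}+s\sigma .
$$
Testing with $\zeta^2$ and using Young's inequality and \eqref{IA}, we get
$$
\int v^b(\M+sq)\zeta^2\le C(n,k)\Big(\int v^bs\sigma\zeta^2+\int v^{b+1}s|\p\zeta|_F^2\Big).
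$$
We insert \eqref{cut} and fix $\theta$ so small that the term containing $\theta^2$ is absorbed. Testing \eqref{d2} with $\zeta^2$ as well, we conclude that
\begin{equation}\label{three}
\int v^b(\M+sq+\sigma\tr H)\zeta^2+\int v^{b+1}s|\p\zeta|_F^2\le C\mathcal R .
\end{equation}

We come to the Hardy inequality. Proposition \ref{bar} provides a smooth function $\Xi$ with $0\le\Xi\le C$ and $-\ddb\Xi\succeq\ell^{-2-\eps}I$ on the support of $\zeta$, where $C$ does not depend on $\zeta$. On this support, \eqref{gar} and \eqref{divf} give
$$
\dv\big(v^{b+1}sF\p e^{-\Xi}\big)\ge v^{b+1}e^{-\Xi}\Big(s\ell^{-2-\eps}\tau+s|\p\Xi|_F^2-\langle\p s,\p\Xi\rangle+\frac{2as}v\langle\p v,\p\Xi\rangle\Big).
$$
We test with $\zeta^2$ and apply Young's inequality to the three terms that are linear in $\p\Xi$. By \eqref{Xb} and \eqref{three} we obtain $\int v^{b+1}s\ell^{-2-\eps}\tau\zeta^2\le C\mathcal R$. Hence $\int v^b\mathcal H\zeta^2\le C\mathcal R$.

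Finally, \eqref{gar} with $S'=\xi\xi^*+v\ell^{-2-\eps}I$ and \eqref{eqv} give
$$
\mathcal H\ge c\,s\sigma\big(s\,\sigma^{-1/k}\ell^{-(k-1)\eps}\big)^{1/k}.
$$
Therefore $s\sigma\le\delta\mathcal H+C_\delta\,\sigma^{1+1/k}\ell^{k\eps}$ for every $\delta>0$. Using this in $\mathcal R$ with $\delta$ small, and recalling \eqref{kappa}, we arrive at \eqref{IF}.
\end{proof}

\section{Proof of Theorem \ref{teo1}}\label{s3}

Let $w$ be a uniformly continuous solution satisfying \eqref{norm}. Up to the last paragraph of this section we allow $p=p_*$. For large $R$ we set
$$
\eta:=e^{-|z|/R},\qquad\gamma:=\frac\kappa{4(2n+\kappa)},\qquad\mathcal I(R):=\int_{\{\ell\le R^{1-2\gamma}\}}\ell^{-2n-\kappa}\eta^2 .
$$
The integral $\mathcal I(R)$ is finite, and it is bounded below by a positive constant.

\begin{lemma}\label{main}
For all large $R$,
\begin{equation}\label{mainest}
\int_{\{\ell\le R^{1-\gamma}\}}v^b\M\,\eta^2\le CR^{-\theta\gamma}\,\mathcal I(R).
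\end{equation}
\end{lemma}

\begin{proof}
Fix $\eps>0$ with $\eps\le2\alpha$ and $(k+3+\alpha(k+1))\eps\le\theta\gamma$. By Proposition \ref{grad}, $s\le C\ell^\eps$. Since $v^{b+1}\tau$ is a constant multiple of $w^2\sigma_{k-1}(\ddb u)$,
\begin{equation}\label{stau}
v^{b+1}s\tau\le C\ell^{\eps-2\alpha}\sigma_{k-1}(\ddb u).
\end{equation}
In particular $v^{b+1}s\tau\eta^2$ is integrable, by \eqref{cln}. We may use $\eta$ in Lemma \ref{int}, by applying the lemma to $(\eta-\delta)_+$ and letting $\delta\to0$. Put
$$
\rho=R^{1-\gamma},\qquad\phi_0=\min\{1,\rho/\ell\}^\theta,\qquad\phi_1=\min\{\ell/\rho,\rho/\ell\}^\theta,\qquad E=\{\ell\ge R^{1-\eps}\}.
$$

On $E$ we have $\phi_0=\phi_1\le R^{-\theta(\gamma-\eps)}$. We use \eqref{stau}, and \eqref{cln} with $t=R^{-\alpha(1-\eps)}$ on the balls $B_{jR}$, $j\ge1$. Since $\alpha(k+1)\ge2(n-k)$,
\begin{equation}\label{low}
R^{-2}\int_Ev^{b+1}s\tau\phi_0^2\eta^2\le CR^{2(n-k)-\alpha(k+1)(1-\eps)+\eps-2\theta(\gamma-\eps)}\le CR^{-\theta\gamma}.
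\end{equation}
Outside $E$ we have $\ell^{2+\eps}\le R^{2-\eps}$, and also $R^{-2}\ell^{2+\eps}\le(\ell/\rho)^2$ where $\ell\le\rho$. Hence
\begin{equation}\label{high}
R^{-2}v^{b+1}s\tau\le R^{-\eps}v^b\mathcal H,\qquad R^{-2}v^{b+1}s\tau\phi_0^2\le v^b\mathcal H\phi_1^2\qquad\text{outside }E.
\end{equation}

We apply \eqref{IF} with $\phi=\phi_1$. Its right-hand side is finite, and $v^{b+1}\sigma$ is a constant multiple of $\ell^{2-2n-\kappa}$. By \eqref{low} and the first inequality in \eqref{high}, for large $R$,
$$
\int v^b\mathcal H\phi_1^2\eta^2\le C\int\ell^{-2n-\kappa}\big(\ell^{k\eps}+\ell^2R^{-2}\big)\phi_1^2\eta^2+CR^{-\theta\gamma}.
$$
Where $\ell\le R^{1-2\gamma}$ we have $(\ell^{k\eps}+\ell^2R^{-2})\phi_1^2\le2R^{k\eps-2\theta\gamma}\le2R^{-\theta\gamma}$. Elsewhere the integrand is at most $2R^{k\eps-2n-\kappa/2}\eta^2$, whose integral is $O(R^{-\theta\gamma})$. Thus
$$
\int v^b\mathcal H\phi_1^2\eta^2\le CR^{-\theta\gamma}\mathcal I(R).
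$$
Finally, \eqref{IA} with $\zeta=\phi_0\eta$, together with \eqref{low} and \eqref{high}, gives
\begin{align*}
\int v^b\M\phi_0^2\eta^2&\le C\int_{\{\ell\ge\rho\}}v^bsq\,\phi_1^2\eta^2+CR^{-2}\int v^{b+1}s\tau\phi_0^2\eta^2\\
&\le C\int v^b\mathcal H\phi_1^2\eta^2+CR^{-\theta\gamma},
\end{align*}
and \eqref{mainest} follows.
\end{proof}

By \eqref{mainest}, $\M$ is small on average. We now locate points near which it is small.

\begin{lemma}\label{blow}
There are points $x_j$ such that the solutions $w_j=\ell(x_j)^\alpha\,w(x_j+\ell(x_j)\,\cdot)$ converge locally uniformly to a positive function $w_\infty$, and the corresponding quantities $\M_j$ tend to $0$ in $L^1_{\rm loc}(\CC^n)$.
\end{lemma}

\begin{proof}
Let $K=R^{\theta\gamma/(4n)}$. Call $x$ a \emph{peak} if $\ell(x)\le R^{1-2\gamma}$ and $\ell\ge\ell(x)/2$ on the ball $B^x:=B_{K\ell(x)}(x)$.

We use the doubling argument of \cite{PQS}. If $\ell(z)\le R^{1-2\gamma}$ and $z$ is not a peak, we move to a point of $B^z$ where $\ell<\ell(z)/2$, and repeat. Since $\ell\ge1$, we reach a peak $x$ with $\ell(x)\le\ell(z)$ and $|x-z|\le2K\ell(z)$.

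Next we select peaks $y_i$ whose balls $B^{y_i}$ are disjoint. For $m=0,1,2,\dots$ in turn, we add a maximal family of peaks with $2^m\le\ell<2^{m+1}$ that preserves disjointness. Write $\ell_i=\ell(y_i)$. For every peak $x$, the ball $B^x$ meets some $B^{y_i}$ with $\ell_i\le2\ell(x)$. Hence for every $z$ with $\ell(z)\le R^{1-2\gamma}$ there is $i$ such that
$$
\ell_i\le2\ell(z),\qquad|z-y_i|\le5K\ell(z)\le5R .
$$
It follows that
$$
\mathcal I(R)\le C\sum_i\eta(y_i)^2\int_{\CC^n}\Big(\ell_i+\frac{|z-y_i|}K\Big)^{-2n-\kappa}dz\le CK^{2n}\sum_i\eta(y_i)^2\ell_i^{-\kappa}.
$$
The sets $\Omega_i=B^{y_i}\cap\{\ell\le K\ell_i\}$ are disjoint and contained in $\{\ell\le R^{1-\gamma}\}$, and $\eta\ge\eta(y_i)/e$ on $\Omega_i$. Comparing with \eqref{mainest}, we find an index $i$ for which
\begin{equation}\label{good}
\ell_i^\kappa\int_{\Omega_i}v^b\M\le CK^{2n}R^{-\theta\gamma}=CR^{-\theta\gamma/2}.
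\end{equation}

Let $R_j\to\infty$, and let $K_j$ and $x_j$ be the corresponding values of $K$ and $y_i$. Then $w_j(0)=1$ and $w_j\le2^\alpha$ in $B_{K_j}$. By Proposition \ref{grad}, $|\nabla w_j|\le CR_j^{1+\alpha}$, which is at most a fixed power of $K_j$. Lemma \ref{cont} shows that $(w_j)$ is equicontinuous on compact sets. A subsequence converges locally uniformly to a superharmonic function $w_\infty\ge0$ with $w_\infty(0)=1$, so $w_\infty>0$.

Under rescaling, $v^b\M$ transforms like $v^b\sigma^{1+1/k}$. By \eqref{kappa}, the left-hand side of \eqref{good} is therefore the integral of $v_j^b\M_j$ over $B_{K_j}\cap\{w_j\ge K_j^{-\alpha}\}$. These sets eventually contain any given compact set, and the lemma follows.
\end{proof}

Suppose now that $p<p_*$. Then $\nu>0$ and $\M_j\ge\nu s_j\sigma_j$, so $\nabla w_j\to0$ in $L^2_{\rm loc}$. Hence $w_\infty\equiv1$. This contradicts the bound $\inf_{B_r}w_j\le Cr^{-\alpha}$ of Lemma \ref{inf}, and Theorem \ref{teo1} is proved.\qed

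\section{Proof of Theorem \ref{teo2}}\label{s4}

Let $p=p_*$. Since $\xi\xi^*$ has rank at most one, \eqref{eqv} reads
\begin{equation}\label{crit}
\mathcal N(v):=v\,\sigma_k(A)=v\,\sigma_k(H)-N(\p v)^*T(H)\,\p v=a^{-k}.
\end{equation}
The bubbles \eqref{bub} correspond to $v=c_0+h|z-z_0|^2$ with $c_0,h>0$ and $\binom nkc_0h^k=a^{-k}$.

We first show that the limit in Lemma \ref{blow} is a bubble. The functions $v_j$ are subharmonic and converge locally uniformly to $V=w_\infty^{-1/a}$, so $\tr H_j$ is bounded in $L^1_{\rm loc}$. By \eqref{ell}, on every ball $B$,
$$
\Big(\int_B|D_j|\Big)^2\le\int_B\frac{|D_j|^2}{\tr H_j}\int_B\tr H_j\le C\int_B\M_j\longrightarrow0 .
$$
Thus $V_{il}=V_{\bar i\bar l}=0$ in the sense of distributions, and all third derivatives of $V$ vanish. As $V>0$, after a translation and a unitary change of coordinates we have $V=c_0+\sum h_i|z_i|^2$ with $c_0>0$ and $h_i\ge0$.

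Hessian measures are continuous under locally uniform convergence \cite{Bl}, so $V$ solves \eqref{crit}. Write $(h|i)$ for the vector $h$ with the entry $h_i$ deleted. Comparing coefficients gives $c_0\sigma_k(h)=a^{-k}$ and
$$
h_i\,\sigma_{k-1}(h|i)=\tfrac kn\sigma_k(h)\qquad\text{whenever }h_i>0 .
$$
The left-hand sides add up to $k\sigma_k(h)$, so every $h_i$ is positive. Subtracting two of these equations gives $(h_i-h_l)\sigma_{k-1}(h|il)=0$. Since $k\le n-1$, all the $h_i$ are equal, and $-w_\infty$ is a bubble.

Each $w_j$ is a rescaling of $w$. Theorem \ref{teo2} is therefore a consequence of the next result.

\begin{proposition}\label{iso}
Let $u_j$ be solutions of \eqref{eq} with $p=p_*$ which converge locally uniformly to a bubble. Then $u_j$ is a bubble for all large $j$.
\end{proposition}

\begin{proof}
We use Savin's small perturbation theorem \cite{Sa} in the following form. Consider a degenerate elliptic equation which is smooth and uniformly elliptic near the $2$-jets of a smooth solution. Then viscosity solutions that are uniformly close enough to this solution satisfy a uniform interior $C^{2,\beta}$ bound. The theorem applies to \eqref{eq}, once $\sigma_k^{1/k}$ is extended by zero outside $\Gamma_k$. Hence $v_j\to V$ in $C^{2,\beta}_{\rm loc}$ for some $\beta>0$.

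After a translation, a dilation and multiplication by a constant, we may assume $V=1+|z|^2$ and $\mathcal N(v_j)=\binom nk$. This equation is invariant under translations and under $v\mapsto\lambda^{-2k/(k+1)}v(\lambda\,\cdot)$. Using symmetries that tend to the identity, we can arrange that $\varphi_j:=v_j-V$ satisfies
$$
\varphi_j(0)=0,\qquad\nabla\varphi_j(0)=0 .
$$
Let $r=|z|$. The linearization of $\binom nk^{-1}\mathcal N$ at $V$ is
$$
\LL\varphi=\Big(\frac kn+\frac{n-k}{n(n-1)}r^2\Big)\sum_i\varphi_{i\bar i}+\frac{k-1}{n-1}\sum_{i,l}z_i\bar z_l\varphi_{i\bar l}-r\p_r\varphi+\varphi .
$$
Direct computation gives
\begin{equation}\label{ker}
\begin{gathered}
\LL(r^2-k)=0,\qquad\LL z_1=0,\qquad\LL(z_1\bar z_2)=-\frac{n-k}{n-1}z_1\bar z_2,\\
\LL r^{2\mu}=(\mu-1)\Big(\frac\mu N-1\Big)r^{2\mu}+O(r^{2\mu-2}).
\end{gathered}
\end{equation}
Fix $\mu\in(1,N)$, and fix $r_0$ such that $r^2-k\ge1$ and $\LL r^{2\mu}<0$ for $r\ge r_0$. Let $\eps_j=\max_{\overline B_{r_0}}|\varphi_j|$.

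The matrix $A$ is a concave function of $(v,\p v,H)$. Hence $\sigma_k(A)^{1/k}-\binom nk^{1/k}v^{-1/k}$ is concave along the segment from $V$ to $v_j$. It vanishes at both ends, so $\LL\varphi_j\ge0$ in $\CC^n$. Moreover $|\varphi_j|\le C_j(1+r^2)$, by Lemma \ref{inf}. The quotient $\big(\varphi_j-\eps_j(r^2-k)\big)/r^{2\mu}$ is therefore nonpositive for $r=r_0$, tends to zero at infinity, and has no positive maximum in $\{r>r_0\}$. We conclude that
\begin{equation}\label{one}
\varphi_j\le\eps_jV\qquad\text{in }\CC^n .
\end{equation}
If $\eps_j=0$, the strong maximum principle gives $v_j=V$. Suppose then that $\eps_j>0$ along a subsequence.

Subtracting the equations of $v_j$ and $V$ gives $\LL_j\varphi_j=0$, where the coefficients of $\LL_j$ converge to those of $\LL$ in $C^\beta_{\rm loc}$. The functions $V-\varphi_j/\eps_j$ are nonnegative, equal $1$ at the origin, and have locally bounded images under $\LL_j$. By the Harnack inequality and the Schauder estimates, a subsequence of $\varphi_j/\eps_j$ converges in $C^2_{\rm loc}$ to a function $\varphi$ such that
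$$
\LL\varphi=0,\qquad\varphi\le V,\qquad\varphi(0)=0,\qquad\nabla\varphi(0)=0,\qquad\max_{\overline B_{r_0}}|\varphi|=1 .
$$
We reach a contradiction by showing that $\varphi\equiv0$.

Let $g(r)$ be the real or imaginary part of the coefficient of $\varphi$ along a spherical harmonic of bidegree $(l,m)$, and let $d=l+m$. Then $g$ solves a second order ODE, which depends on $(l,m)$ only through the term
\begin{equation}\label{ang}
-\frac14\Big[\Big(\frac k{nr^2}+\frac{n-k}{n(n-1)}\Big)d(d+2n-2)+\frac{k-1}{n-1}(l-m)^2\Big]g .
\end{equation}
By \eqref{ker}, the solutions bounded at the origin are the multiples of $r^2-k$ when $d=0$, and of $r$ when $d=1$. So $g\equiv0$ in these cases. In particular $\varphi$ has zero spherical means. Since $\varphi\le V$, the spherical means of $|\varphi|$ are at most $2V$.

Let $d\ge2$. Then $G=g/r^2$ is bounded. With dots denoting derivatives in $\log r$,
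$$
\mathsf a\ddot G+\mathsf b\dot G=\mathsf cG,\qquad\mathsf a=\tfrac k{4n}(1+r^{-2}),
$$
where $\mathsf b$ is bounded at infinity and $\mathsf b/\mathsf a\to2n+2$ as $r\to0$. The bracket in \eqref{ang} is smallest for $(l,m)=(1,1)$, so \eqref{ker} gives $\mathsf c\ge\frac{n-k}{n-1}$. The function $G\dot G\exp\int(\mathsf b/\mathsf a)\,d\log r$ is nondecreasing and tends to zero as $r\to0$. Hence $G^2$ is nondecreasing. If $G\not\equiv0$, we may assume that $G$ increases to a positive limit. There are then radii tending to infinity along which $\dot G\to0$ and $\limsup\ddot G\le0$, which contradicts the ODE. Thus $\varphi\equiv0$.
\end{proof}

\appendix

\section{Subsolutions and gradient estimates}\label{app}

Throughout this appendix $w=-u$ is a solution of \eqref{eq}. We begin with a strict subsolution for one level of $w$.

\begin{lemma}\label{level}
Let $\eps,t>0$ and $0<\rho\le t^{-1/\alpha}$. There is a smooth function $\Xi$ with $0\le\Xi\le\min\{1,w/t\}$ and $-\ddb\Xi\succeq0$ in $\CC^n$, such that
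$$
-\ddb\Xi(z)\succeq c\,t^{2/\alpha}(\rho\,t^{1/\alpha})^\eps I\qquad\text{whenever }w\ge t\text{ on }B_{2\rho}(z).
$$
Here $c=c(n,k,p,\eps)>0$.
\end{lemma}

\begin{proof}
By scaling we take $t=1$. Decreasing $\rho$, we may assume that $\Lambda=\log(1/\rho)$ is large. Let $\omega\ge0$ be a smooth function with $\omega(0)=0$ and
$$
\omega(h)=\tfrac12\big(\Lambda^{-1}\log(e|h|/\rho)\big)^{1/2}\qquad\text{for }|h|\ge\rho/2 .
$$
Define
$$
\Xi_0(z)=\min_x\big[\min\{w(x),1\}+\omega(x-z)\big].
$$
Then $0\le\Xi_0\le\min\{1,w\}$ and $\Xi_0$ is semiconcave. At each point, $-\Xi_0$ is touched from below by a constant, or by a translate of $u$ plus a constant. So $Y:=-\ddb\Xi_0\succeq0$ wherever $\Xi_0$ has a second order expansion.

Let $z$ be such a point, assume that $w\ge1$ on $B_\rho(z)$, and let $x=z+h$ be a minimizer. Put $r_1=\Lambda^{2/\alpha}$. By \eqref{infb}, for large $\Lambda$,
$$
\Xi_0(z)\le\omega(r_1)+C\Lambda^{-2}<\omega(r_1)+(6\Lambda)^{-1}\le\omega(er_1)<1 .
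$$
Hence $w(x)<1$, and $r=|h|$ lies in $[\rho,er_1]$. The matrix $W=\ddb\omega(h)$ satisfies $W\le r^{-2}I$. Since $\omega$ is strictly concave in $\log|h|$, the radial eigenvalue of $W$ is at most $-cr^{-2}\Lambda^{-2}$.

Let $S=\ddb u(x)$. The function $u(x')-\omega(x'-z')+\Xi_0(z')$ is maximal at $(x,z)$, so
$$
\zeta_1^*S\zeta_1-\zeta_2^*Y\zeta_2\le(\zeta_1-\zeta_2)^*W(\zeta_1-\zeta_2)\qquad\text{for all }\zeta_1,\zeta_2\in\CC^n .
$$
Taking $\zeta_2=0$ gives $S\le W$. As $\tr S>0$, the eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of $S$ satisfy $|\lambda_i|\le nr^{-2}$ and $\lambda_n\le-cr^{-2}\Lambda^{-2}$. Taking $\zeta_1=\zeta_2+\frac{r^2}{n+1}S\zeta_2$ then gives
$$
Y\ge S+\tfrac{r^2}{n+1}S^2 .
$$
Since $S\in\Gamma_k$, we have $\lambda_k+\dots+\lambda_n>0$, and so $\lambda_k\ge|\lambda_n|/n$. Thus $S^2\ge cr^{-4}\Lambda^{-4}\Pi$ for an orthogonal projection $\Pi$ of rank $k$. Such a projection belongs to the open cone $\Gamma_k$, so $\Pi\succeq cI$. Therefore
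$$
Y\succeq c\Lambda^{-4-4/\alpha}I\succeq c\rho^\eps I .
$$

Let $\Xi$ be the mollification of $\Xi_0$ with a radial kernel supported in $B_\rho$. The singular part of the Hessian of $-\Xi_0$ is nonnegative and $\overline\Gamma_k$ is convex, so the Hessian bounds pass to $\Xi$. Finally, $\Xi\le\Xi_0$ because $\Xi_0$ is superharmonic.
\end{proof}

The next lemma is a two-point estimate in the manner of Ishii and Lions \cite{IL}.

\begin{lemma}\label{two}
Let $0<\mu\le1$, let $\lambda,\beta>0$, let $\Theta\ge0$ be smooth, and put
$$
\Phi(x,y)=w(y)-w(x)-\mu\big(1-e^{-w(x)}\big)-\lambda|x-y|-\Theta(y).
$$
Suppose that $\Phi$ has at $(x,y)$ a positive local maximum relative to the set $\{|x'-y'|\le|x-y|\}$, and that $-\ddb\Theta(y)\succeq\beta I$. Then
$$
w(y)^{p/k}-w(x)^{p/k}\ge\big(\tfrac1{16}e^{-w(x)}\mu\lambda^2\beta^{k-1}\big)^{1/k}.
$$
\end{lemma}

\begin{proof}
Clearly $x\ne y$. Moving $x$ towards $y$ shows that $|\nabla w(x)|\ge\lambda/2$. Translating $x$ and $y$ together shows that
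$$
\ddb u(y)\ge\big(1+\mu e^{-w(x)}\big)\ddb u(x)+\mu e^{-w(x)}\p w(x)\,\p w(x)^*-\ddb\Theta(y).
$$
The claim follows from the superadditivity of $\sigma_k^{1/k}$ and \eqref{gar}.
\end{proof}

\begin{lemma}\label{cont}
Let $0<\eps\le1$ and $M\ge1$. There are $c,C,L_0>0$, depending only on $n,k,p,\eps,M$, with the following property. Suppose that for some $\delta\ge0$ and $L\ge L_0$,
\begin{equation}\label{P}
w(x)\le M,\qquad|w(x)-w(y)|\le\delta+L|x-y|\qquad\text{for }x,y\in B_{L^\eps}.
\end{equation}
Then, for every $\lambda\in[L_0,L]$,
$$
|w(x)-w(y)|\le\delta+C\lambda^{-c}+\lambda|x-y|\qquad\text{for }x,y\in B_{\lambda^{\eps/2}}.
$$
\end{lemma}

\begin{proof}
It suffices to show that \eqref{P} for $(\delta,L)$ implies \eqref{P} for $(\delta+L^{-c},L^{1/2})$. We then iterate until the second parameter is at most $\lambda$, and the errors add up to at most $C\lambda^{-c}$.

Let $m=2+2/\alpha$, $c=\eps/(4km)$ and $t=L^{-2c}$, so that $t^{km}=L^{-\eps/2}$. We apply Lemma \ref{level} with $\rho=t/(2L)$ and a sufficiently small exponent. For large $L$ we obtain $\Xi$ such that $-\ddb\Xi(y)\succeq t^{m-1}I$ whenever $w\ge t$ on $B_{2\rho}(y)$. Consider the function $\Phi$ of Lemma \ref{two} on $\overline B_{L^\eps}\times\overline B_{L^\eps}$, with
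$$
\mu=t,\qquad\lambda=L^{1/2},\qquad\Theta(y)=t\,\Xi(y)+4ML^{-2\eps}|y|^2 .
$$
Suppose that its maximum, attained at $(x,y)$, exceeds $\delta+2t$. Then $|y|\le L^\eps/2$ and $|x-y|\le ML^{-1/2}$, so the maximum is interior. Also $w(y)>\delta+2t$, so $w\ge t$ on $B_{2\rho}(y)$ by \eqref{P}. Hence $-\ddb\Theta(y)\succeq\frac12t^mI$, and Lemma \ref{two} gives $Lt^{km}\le C$. This is false for large $L$.

Thus $\Phi\le\delta+2t$. For $x,y\in B_{L^{\eps/2}}$ we get
$$
w(y)-w(x)\le\delta+4t+4ML^{-\eps}+L^{1/2}|x-y|\le\delta+L^{-c}+L^{1/2}|x-y|.\qedhere
$$
\end{proof}

\begin{remark}\label{poly}
\rm Let $w$ be uniformly continuous, hence bounded. For every $\delta>0$, \eqref{P} holds around every center for all large $L$. Letting $\delta\to0$ in Lemma \ref{cont} and optimizing in $\lambda$, we see that $w$ is H\"older continuous, uniformly in $\CC^n$. The same conclusion holds if $w$ is bounded and $|\nabla w|\le C(1+|z|)^m$ for some $m\ge0$: take $\delta=0$ and $\eps=1/(m+1)$.
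\end{remark}

In the rest of the appendix $w$ is uniformly continuous and satisfies \eqref{norm}.

\begin{proposition}\label{bar}
For every $\eps>0$ there are $c\in(0,1)$ and $C>0$ such that, for every $t>0$, there is a smooth function $\Xi$ with
$$
0\le\Xi\le Cw^c\quad\text{in }\CC^n,\qquad-\ddb\Xi\succeq\ell^{-2-\eps}I\quad\text{on }\{w\ge t\}.
$$
\end{proposition}

\begin{proof}
Let $c=\min\{\frac12,\frac\eps{2\alpha}\}$ and $t_j=2^{-j}$. By Remark \ref{poly}, if $w(z)\ge2t_j$, then $w\ge t_j$ on a ball around $z$ whose radius is a fixed power of $t_j$. Lemma \ref{level} therefore gives functions $\Xi_j$ with $0\le\Xi_j\le\min\{1,w/t_j\}$ and $-\ddb\Xi_j\succeq0$, such that $-\ddb\Xi_j\succeq c't_j^{2/\alpha+c}I$ on $\{w\ge2t_j\}$. Take $\Xi=C'\sum_{j=1}^Jt_j^c\,\Xi_j$, with $2t_J\le t$ and $C'$ large and independent of $J$.
\end{proof}

\begin{proposition}\label{grad}
The gradient of $w$ is bounded, and $s\le C_\eps\ell^\eps$ in $\CC^n$ for every $\eps>0$.
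\end{proposition}

\begin{proof}
\emph{Step 1: $\nabla w$ is bounded, and tends to zero uniformly as $w\to0$.} Let $\omega$ denote the modulus of continuity of $w$, and let $c,C$ be the constants of Proposition \ref{bar} for $\eps=1/k$. Given $\lambda>0$, put $\mu=C_1\lambda^{-2/k}\omega(d)$, where $C_1=C_1(n,k,p)$ is large and $d$ is so small that $\mu\le1$. We claim that
\begin{equation}\label{cl}
w(y)-w(x)\le\lambda|x-y|+(1+C)\mu\,w(y)^c\qquad\text{for }|x-y|\le d .
\end{equation}

Suppose that \eqref{cl} fails by an amount $2t>0$ at some pair of points. Take $\Xi$ from Proposition \ref{bar} for this $t$, and let $\Theta(y)=\mu\Xi(y)+\vartheta\log(1+|y|^2)$. For small $\vartheta>0$, the function $\Phi$ of Lemma \ref{two} attains on $\{|x-y|\le d\}$ a maximum greater than $t$. At the maximum point $w(y)>w(x)+t$. So $-\ddb\Theta(y)\succeq\frac\mu2\ell(y)^{-2-1/k}I$ if $\vartheta$ is small. Since $w^{p/k-1}=\ell^{-2}$, Lemma \ref{two} gives
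$$
\frac pk\,\ell(y)^{-2}\omega(d)\ge c(k)\,\mu\lambda^{2/k}\ell(y)^{-2}.
$$
This contradicts the choice of $C_1$, and \eqref{cl} is proved.

For a fixed large $\lambda$, \eqref{cl} yields $\omega(d)\le\lambda d+\frac12\omega(d)$ for small $d$. Thus $w$ is Lipschitz. Letting $d\to0$ in \eqref{cl}, we then obtain $|\nabla w|\le\lambda+C\lambda^{-2/k}w^c$ for every $\lambda>0$, which completes the step.

\emph{Step 2.} Let $0<\eps<\min\{1,a/2\}$, $\eps'=2\eps/(k-1)$ and $0<\delta<1$. In this step we set $v=(w+\delta)^{-1/a}$ and define $s,q,F,\tau,\sigma$ accordingly, while $\ell$ is unchanged. The constants below do not depend on $\delta$.

Now $\sigma=a^{-k}v^nw^p$. The derivation of \eqref{boch} remains valid with the function $\nu=n+1-ap(w+\delta)/w$. Since $\Q\ge0$ and $\frac{w+\delta}w\sigma^{1/k}=a^{-1}v\ell^{-2}$,
\begin{equation}\label{bern}
v\Delta_Fs\ge2a\langle\p s,\p v\rangle-Cs\,\sigma^{1-\frac1k}v\ell^{-2}.
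\end{equation}
By Step 1, $S:=\sup sv^{-\eps}$ is finite, and there is $t>0$ such that $w\ge t$ wherever $sv^{-\eps}\ge e^{-2}S$. Take $\Xi$ from Proposition \ref{bar} for $\eps'$ and $t$, and put
$$
\Theta=\beta e^{-\Xi}-\vartheta\log(1+|z|^2),\qquad0<\beta\le1 .
$$
For small $\vartheta>0$, the function $\log s-\eps\log v+\Theta$ attains its maximum at a point where $sv^{-\eps}\ge e^{-2}S$. At this point $\p\log s=\eps\,\p\log v-\p\Theta$. Since $v\Delta_F\log v=k\sigma+aq$, \eqref{bern} gives
\begin{align*}
0&\ge\eps(a-\eps)q-2(a-\eps)\langle\p\Theta,\p v\rangle+v\big(\Delta_F\Theta-|\p\Theta|_F^2\big)-C\sigma^{1-\frac1k}v\ell^{-2}\\
&\ge\tfrac{\eps a}4\,q+v\big(\Delta_F\Theta-C|\p\Theta|_F^2\big)-C\sigma^{1-\frac1k}v\ell^{-2}.
\end{align*}
We fix $\beta=\beta(n,k,\eps)$ small, and then take $\vartheta$ small. Then $\Delta_F\Theta-C|\p\Theta|_F^2\ge c\,\ell^{-2-\eps'}\tau$ at the maximum point, and so
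$$
q+v\ell^{-2-\eps'}\tau\le C\sigma^{1-\frac1k}v\ell^{-2}.
$$
By \eqref{gar}, the left-hand side is at least $\sigma^{1-1/k}\big(s\,(v\ell^{-2-\eps'})^{k-1}\big)^{1/k}$. Hence $s\le Cv\ell^{-2(1-\eps)}\le Cv^\eps$ at that point, because $v\le\ell^2$. Thus $S\le C$. Letting $\delta\to0$, we obtain $s\le Cv^\eps\le C\ell^{2\eps}$ in $\CC^n$.
\end{proof}

\end{document}
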